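# A Sum Rule and Anomalous Localization Lengths in Quasi-1D Waveguides with Rough Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transmission through a quasi-1D waveguide with a rough hard wall is studied without assuming that the roughness is weak, smooth or periodic. We prove a sharp sum rule, which implies that the inverse localization length is integrable over the wave number $k$. If the guide returns to its minimal width at bounded intervals, the $m$-th localization length is at least of order $k^{3/2}/m^2$ for most $k$, for $m$ up to order $\sqrt k$. The corresponding loss rate of the lowest channel is shown to be of the exact order for every finite non-flat sample. The standard law $\xi\propto k$ therefore fails at high energy.

---

Quasi-1D systems with bulk disorder are well understood. Scattering makes the $N$ open channels equivalent, and the transmission eigenvalues of a sample of length $L$ decay as $\exp(-2L/\xi_m)$. Random-matrix theory gives $\xi_m\simeq Nl/m$, where $l$ is the mean free path [1]. In two dimensions $N\propto k$.

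Surface scattering is different, because grazing waves hardly feel the wall. Numerical studies show strongly inequivalent channels and effects of long ballistic flights [2–4]. For a periodic rough wall, Izrailev, Méndez-Bermúdez and Luna-Acosta [5] found numerically that eigenstates originating from low channels remain extended along the guide and are repelled from the wall. They suggested that this persists at all energies and invalidates the standard statistical description.

Existing analytical results do not cover long samples with strong disorder. The theory of Ref. [6] requires weak roughness. Diffraction theory for open periodic arrays of edges gives a leakage rate $\propto m^2k^{-3/2}$ [7,8], but there the diffracted wave never returns. In closed billiards, the coupling of bouncing-ball modes to other states has been estimated in Ref. [9]. Rigorous results on such modes [10,11] concern subsequences of eigenfunctions of a bounded billiard, for almost every value of a shape parameter.

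In this Letter we prove the persistence of extended low-channel waves proposed in Ref. [5], in terms of scattering states. We also make it quantitative and extend it to non-periodic walls of any length. Consider $-\Delta\psi=k^2\psi$ with Dirichlet conditions in

$$\Omega=\{0<y<w(x)\},\qquad w\ge h>0,\qquad w(x)=h\ \text{ for }x\notin(0,L).\tag{1}$$

The profile $w$ is bounded and lower semicontinuous, so steps and thin screens are allowed. The modes of the leads are $\phi_j=\sqrt{2/h}\,\sin q_jy$, with $q_j=\pi j/h$. We write $\Lambda_m=\sum_{j\le m}q_j^2$.

Let $t_{ij}(k)$ be the transmission amplitudes and $T_1\ge T_2\ge\dots$ the transmission eigenvalues. Our main object is $D_m=\det(t_{ij})_{i,j\le m}$, which measures the passage of the lowest $m$ channels into themselves. A minor is bounded by the product of the largest singular values, so

$$|D_m|^2\le T_1\cdots T_m\le1\qquad(k>q_m).\tag{2}$$

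We prove three statements.

**(A)** *For every wall and every $m$,*

$$\int_0^\infty\ln|D_m|^{-2}\,dk\le\frac\pi2L\Lambda_m,\tag{3}$$

*with equality for the flat wall. Moreover,*

$$\int_{q_m}^\infty\ln|D_m|^{-2}\,dk\le\frac\pi2L\Lambda_m+2\ln2\sum_{j\le m}q_j.\tag{4}$$

**(B)** *Suppose that points where $w=h$ divide $[0,L]$ into intervals of length at most $b$, where $h\le b\le L$. Then for $K\ge80\,bq_m^2$,*

$$\int_K^\infty\ln|D_m|^{-2}\,dk\le240\,\frac{L\Lambda_m}{h}\sqrt{\frac bK}.\tag{5}$$

**(C)** *For every non-flat wall (1) there are $c,C>0$ such that, for all large $K$,*

$$cK^{-1/2}\le\int_K^\infty(1-|t_{11}|^2)\,dk\le CK^{-1/2}.\tag{6}$$

To see what these mean, take an infinite wall with $h=\inf w>0$ and cut samples of length $L$ from it. Define $\xi_m^{-1}=\liminf_{L\to\infty}(2L)^{-1}\ln T_m^{-1}$. Equations (2), (4) and Fatou's lemma give

$$\int_{\pi/h}^\infty\frac{dk}{\xi_1(k)}\le\frac{\pi^3}{4h^2}\tag{7}$$

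for every realization of the wall. This excludes $\xi_1\simeq Nl$ with bounded $l$, and even with $l\propto\ln k$.

Next, $m\ln T_m^{-1}\le\ln|D_{2m-1}|^{-2}$ and $\Lambda_{2m-1}\le\frac83mq_m^2$. For walls as in (B), which include all periodic ones, it follows that

$$\int_K^\infty\frac{dk}{\xi_m(k)}\le320\,\frac{q_m^2}{h}\sqrt{\frac bK},\qquad K\ge320\,bq_m^2.\tag{8}$$

Thus $\xi_m\ge\theta hK^{3/2}/(320\,q_m^2\sqrt b)$ on all but a fraction $\theta$ of the interval $[K,2K]$.

Our approach is to estimate the transmission at complex $k$ and return to real $k$ by analyticity. This idea underlies the trace formulas of scattering theory [12] and causality bounds for passive systems [13]. A related continuation in a shape parameter is used in Ref. [11]. The new ingredient is a pair of high-frequency estimates for a hard rough wall whose leading terms coincide, one of them uniform in $L$.

We start by defining the amplitudes for $k=is$, $\operatorname{Re}s>0$. Put

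$$s_j=\sqrt{s^2+q_j^2},\qquad Y_j=\frac{s_j}{s},\qquad R_j=\frac{1-Y_j}{1+Y_j},\qquad \rho=\operatorname{Re}\frac1s .$$

Then $\operatorname{Re}s_j>0$, $\operatorname{Re}Y_j>0$ and $|R_j|<1$. In the left ($-$) and right ($+$) leads, at distance $r$ from the sample,

$$\psi=\sum_j\left(A_j^\pm e^{s_jr}+B_j^\pm e^{-s_jr}\right)\phi_j(y).\tag{9}$$

We consider only solutions with $A_j^\pm=0$ for $j>m$, and collect the amplitudes with $j\le m$ into vectors $A,B\in\mathbb C^{2m}$. Since $-s^2$ is outside the spectrum of $-\Delta$, each $A$ determines a unique solution, analytic in $s$. Write $B=SA$. Then $D_m$ is the determinant of the block of $S$ taking $A^-$ to $B^+$. Physical amplitudes are the limits $s\to-ik$. Flux normalization conjugates $S$ by $\operatorname{diag}(Y_j^{1/2})$ and leaves $D_m$ unchanged.

All functions are extended by zero outside their domains. The envelope $u=e^{sx}\psi$ satisfies

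$$\int\left(s^{-1}\nabla u\cdot\nabla\bar v+2u_x\bar v\right)dx\,dy=0\tag{10}$$

for all $v\in H_0^1(\Omega)$ of bounded support. Taking $v=\chi(x)u$ with a real cutoff $\chi$, and keeping the real part, gives

$$Q(x):=\int\left(|u|^2-\operatorname{Re}\frac{u_x\bar u}{s}\right)dy,\qquad Q'=-\rho\int|\nabla u|^2dy.\tag{11}$$

The same computation for $\psi$ shows that $e^{-2x\operatorname{Re}s}Q$ has derivative $-\rho\int(|\nabla\psi|^2+|s\psi|^2)\,dy\le0$.

The strip $0<y<h$ lies in $\Omega$, so we may also take $v=\chi(x)\phi_j(y)$. With $u_j=\int u\phi_j\,dy$ and $f_j=u_j-u_j'/2s$, this gives

$$2sf_j'=-\int_0^hu_y\phi_j'\,dy=-q_j^2u_j-\phi_j'(h)\,u(x,h).\tag{12}$$

The matrix $S$ need not be bounded, because the sample may have bound states. We therefore introduce the amplitudes

$$\hat A=\tfrac12[A+B+Y(A-B)],\qquad\hat B=\tfrac12[A+B-Y(A-B)].\tag{13}$$

Here $Y$, and likewise $R$ below, is the diagonal $2m\times2m$ matrix acting on both leads. In terms of $f=(f_j)_{j\le m}$, we have $f(0)=\hat A^-$ and $f(L)=e^{sL}\hat B^+$. Insert (9) into $Q$. The channels $j>m$ contribute with a definite sign, since $\operatorname{Re}Y_j>0$, and we obtain

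$$Q(0)\le|\hat A^-|^2-|\hat B^-|^2,\qquad e^{-2L\operatorname{Re}s}Q(L)\ge|\hat B^+|^2-|\hat A^+|^2.\tag{14}$$

Hence $|\hat B|\le|\hat A|$. The inverse of (13) is $(1-R)A=\hat A-R\hat B$, $(1-R)B=\hat B-R\hat A$, so $\hat A=0$ forces $A=0$. Consequently $\hat B=\hat S\hat A$ with an analytic contraction $\hat S$, and

$$(1-R)\,S\,(1-R)^{-1}=(\hat S-R)(1-R\hat S)^{-1}.\tag{15}$$

In particular, the limits $s\to-ik$ exist for almost every $k$.

Let $V$ be the $m$-dimensional space of solutions with $\hat A^+=0$. Define the matrix $\tau$ by $f(L)=\tau f(0)$ on $V$. By (11) and (14),

$$|\tau f(0)|^2\le Q(L)\le Q(0)\le|f(0)|^2.\tag{16}$$

So $\tau$ is a contraction, and $U(s):=\ln|\det\tau|^{-2}\ge0$.

To relate $U$ to $D_m$, note that $D_m$ is the Jacobian $\partial(B^+,A^+)/\partial(A^-,A^+)$. The same Jacobian with hats equals $e^{-mLs}\det\tau$. The change from $(B^+,A^+)$ to $(\hat B^+,\hat A^+)$ has determinant $\prod_{j\le m}Y_j$, and $A=(1-R)^{-1}(1-R\hat S)\hat A$. The chain rule gives

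$$\det\tau=e^{mLs}D_m\,\frac{\det(1-R\hat S)}{\prod_{j\le m}(1-R_j^2)}.\tag{17}$$

For real $k>q_m$ one has $0<R_j<1$. Hadamard's inequality bounds $|\det(1-R\hat S)|$ by $\prod_{j\le m}(1+R_j)^2$, whence

$$\ln|D_m|^{-2}\le U(-ik)-\sum_{j\le m}\ln\left(1-q_j^2/k^2\right).\tag{18}$$

We can now prove (A). Let $s=\kappa>0$, and let $u\in V$ be the real solution with $f_j(0)=\delta_{ji}$. With scalar products over $0<x<L$, Eq. (12) gives $2\kappa(\delta_{ji}-\tau_{ji})=(\nabla u,\nabla\phi_j)$. By (11) and (16),

$$\|\nabla u\|^2\le\kappa(1-\tau_{ii}^2)\le2\kappa(1-\tau_{ii})=(\nabla u,\nabla\phi_i).\tag{19}$$

Therefore $\|\nabla u\|\le q_i\sqrt L$ and $|\delta_{ji}-\tau_{ji}|\le Lq_iq_j/2\kappa$. Expanding the determinant yields $\limsup_{\kappa\to\infty}\kappa U(\kappa)\le L\Lambda_m$.

The factorization theorem for analytic functions bounded by one in a half-plane [14], applied to $\det\tau$, states that

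$$U(s)=c_0\operatorname{Re}s+\frac1\pi\int\operatorname{Re}\frac1{s+ik}\,d\nu(k)+2\sum_n\ln\left|\frac{s+\bar\zeta_n}{s-\zeta_n}\right|.\tag{20}$$

Here $c_0\ge0$, the $\zeta_n$ are the zeros of $\det\tau$, and $\nu$ is a positive measure with absolutely continuous part $U(-ik)\,dk$. Every term is nonnegative. Multiply by $s=\kappa$ and let $\kappa\to\infty$. Fatou's lemma gives $c_0=0$ and

$$\frac{\nu(\mathbb R)}\pi+4\sum_n\operatorname{Re}\zeta_n\le L\Lambda_m.\tag{21}$$

Since $U(-ik)$ is even in $k$, we have $\int_0^\infty U\,dk\le\frac\pi2L\Lambda_m$. Together with (18) and $-\int_q^\infty\ln(1-q^2/k^2)\,dk=2q\ln2$, this proves (4).

For (3), consider $g=\operatorname{tr}\ln(1-R\hat S)-\sum_j\ln(1-R_j^2)$. This analytic function has bounded imaginary part, so $\operatorname{Re}g$ is the Poisson integral of its boundary values [14]. Also $g=O(|s|^{-2})$ at infinity. Hence

$$\frac1\pi\int_{\mathbb R}\operatorname{Re}g(-ik)\,dk=\lim_{\kappa\to\infty}\kappa\operatorname{Re}g(\kappa)=0.$$

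By (17), $\ln|D_m|^{-2}$ and $U$ therefore have the same integral, which proves (3). For the flat wall $D_m=\prod_je^{-s_jL}$, and equality follows by direct integration. So far we have used only that $\Omega$ contains the strip and coincides with it outside the sample. Thus (A) also holds with two rough edges.

To find the high-energy tail of the sum rule we need a quantitative form of the repulsion from the wall. Take an interval $[x_-,x_+]$ of length $\ell$ and a height $H\ge w(x_\pm)$. Let $\delta=\sqrt{\ell/|s|}$ be the Fresnel length. We claim that, with norms over $x_-<x<x_+$, $y>H$,

$$\|u\|^2\le5\delta^2\|\nabla u\|^2,\qquad\int_{x_-}^{x_+}|u(x,H)|^2dx\le5\delta\|\nabla u\|^2.\tag{22}$$

This holds for any solution of (10) with $\operatorname{Re}s\ge0$, $s\ne0$.

Indeed, put $\eta=\min\{(y-H)_+,\ell\}$. Take $v=(x_+-x)\eta^2u$ on the interval and $v=0$ elsewhere. This is admissible because $u$ vanishes on the half-lines $x=x_\pm$, $y\ge H$. The real part of (10) reads

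$$\rho\int(x_+-x)\eta^2|\nabla u|^2+\|\eta u\|^2=\operatorname{Re}\frac1s\int\left[\eta u_x-2(x_+-x)\eta'u_y\right]\eta\bar u.$$

It follows that $\|\eta u\|\le\delta^2(\|u_x\|+2\|u_y\|)$.

The part of $\|u\|^2$ with $y<H+\ell$ equals $\int\eta'|u|^2$, which is at most $2\|\eta u\|\|u_y\|$ after integration by parts. The rest is at most $\ell^{-1}\|\eta u\|\|u\|\le\|\eta u\|\|u_x\|$, by Poincaré's inequality in $x$. Thus $\|u\|^2\le\delta^2(\|u_x\|+2\|u_y\|)^2$, which gives the first bound in (22). The second follows from $\int|u(x,H)|^2dx\le2\|u\|\|u_y\|$.

Equation (22) applies directly to the model of Ref. [5]. Let the wall have period $b$ and minimal width $h$. Let $\psi$ be any Bloch eigenstate of energy $k^2$, normalized in one period, with mean longitudinal momentum $\langle p_x\rangle$. For $u=e^{\mp ikx}\psi$, the integral of $|\nabla u|^2$ over a period equals $2k(k\mp\langle p_x\rangle)$. Therefore

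$$\int_{y>h}|\psi|^2\le10\,b\left(k-|\langle p_x\rangle|\right).\tag{23}$$

A state with the momentum deficit $O(1/k)$ of a fixed low channel thus has probability $O(1/k)$ in the whole rough layer. Localization in momentum forces repulsion from the wall.

We return to $\operatorname{Re}s>0$ and regard $Q(x)$ as a Hermitian form on $V$. Assume $\det\tau\ne0$, so that $Q$ is positive on $[0,L]$ by (16). We show that, if $40q_m^2\delta^2\le1$,

$$\ln\frac{\det Q(x_-)}{\det Q(x_+)}\ge\rho\ell\Lambda_m(1-\varepsilon),\qquad\varepsilon=\frac2h(H-h+40\delta)+\frac{q_m^2}{2|s|^2}.\tag{24}$$

The argument estimates a contraction of volumes by a trace, as is done for dissipative dynamical systems [15].

Diagonalize $Q(x_+)$ relative to $Q_-=Q(x_-)$. Let $V'$, of dimension $n$, be spanned by the eigenvectors with eigenvalue at least $1/2$. Each of the other $m-n$ eigenvalues contributes more than $\ln2$ to the left side of (24). Since $\rho\ell q_m^2\le1/40$, they account for the terms $j>n$ of $\Lambda_m$.

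By (11), the contribution of $V'$ is $\rho\int\operatorname{tr}(Q^{-1}\mathcal E)\,dx$, where $\mathcal E=\int|\nabla u|^2dy$ and all forms are now restricted to $V'$. Introduce

$$\mathcal E_>=\int_{y>H}|\nabla u|^2dy,\qquad\mathcal B=\frac{|u(x,H)|^2}{40\delta}+\frac1{40\delta^2}\int_{y>H}|u|^2dy.$$

By (22), $\int\mathcal B\,dx\le\frac14\int\mathcal E_>\,dx$. On $V'$ we have $Q_-^{-1}\le Q(x)^{-1}\le2Q_-^{-1}$, so

$$\int\operatorname{tr}(Q^{-1}\mathcal B)\,dx\le\frac12\int\operatorname{tr}(Q_-^{-1}\mathcal E_>)\,dx\le\frac12\int\operatorname{tr}(Q^{-1}\mathcal E_>)\,dx.$$

The contribution of $V'$ is therefore at least $\rho\int\operatorname{tr}(Q^{-1}\mathcal G)\,dx$, where

$$\mathcal G=\frac12\int|u_x|^2dy+\int_0^H|u_y|^2dy+\mathcal B.$$

Now fix $x$, and continue $u|_{(0,H)}$ linearly to zero at $y=H+40\delta$. The Dirichlet integral of the added piece is the first term of $\mathcal B$. Impose the $j-1$ linear conditions that this function be orthogonal to the lowest $j-1$ sine modes of the enlarged interval. With $p_j=\pi j/(H+40\delta)$, and using $p_j^2\le1/(40\delta^2)$, we get

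$$\mathcal G\ge\int\left(\tfrac12|u_x|^2+p_j^2|u|^2\right)dy.$$

On the other hand, for $\lambda\ge0$ the definition of $Q$ gives

$$\lambda Q\le\int\left[\tfrac12|u_x|^2+\left(\lambda+\frac{\lambda^2}{2|s|^2}\right)|u|^2\right]dy.$$

By the min–max principle, the $j$-th smallest eigenvalue of $Q^{-1}\mathcal G$ is at least $p_j^2(1-p_j^2/2|s|^2)\ge q_j^2(1-\varepsilon)$. Summation over $j\le n$ proves (24).

Next, divide $[0,L]$ into intervals of lengths $\ell_i$. Let $H_i$ be the larger value of $w$ at the two ends of the $i$-th interval. For $|s|=K/2$ set

$$\varepsilon_i=\frac2h\left(H_i-h+40\sqrt{2\ell_i/K}\right)+\frac{2q_m^2}{K^2}\qquad\text{if }80q_m^2\ell_i\le K,$$

and $\varepsilon_i=1$ otherwise. Equations (16) and (24), and the monotonicity of $Q$, give

$$U(s)\ge\Lambda_m\Big(L-\sum_i\ell_i\varepsilon_i\Big)\operatorname{Re}\frac1s.$$

This holds trivially at the zeros of $\det\tau$ as well.

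As in Carleman's formula, apply the average $\frac K\pi\int_{-\pi/2}^{\pi/2}(\cdots)\cos\varphi\,d\varphi$ over $s=\frac K2e^{i\varphi}$. Expansion in powers of $s$ or $1/s$ shows that it acts as follows:

$$\operatorname{Re}\frac1{s+ik}\mapsto\min\Big\{1,\frac{K^2}{4k^2}\Big\},\qquad\ln\left|\frac{s+\bar\zeta}{s-\zeta}\right|\mapsto2\operatorname{Re}\zeta\,\min\Big\{1,\frac{K^2}{4|\zeta|^2}\Big\}.$$

So the average of $U$ is at least $\Lambda_m(L-\sum_i\ell_i\varepsilon_i)$. By (20) and (21), it is at most $L\Lambda_m-\frac3{2\pi}\int_K^\infty U\,dk$. The terms $L\Lambda_m$ cancel. Using (18), we obtain for any wall, any partition and $K\ge2q_m$,

$$\int_K^\infty\ln|D_m|^{-2}\,dk\le\frac{2\pi}3\Lambda_m\sum_i\ell_i\varepsilon_i+\frac{4\Lambda_m}{3K}.\tag{25}$$

Under the assumptions of (B), $H_i=h$ and $\ell_i\le b$. The right side of (25) is then at most

$$L\Lambda_m\left(\frac{237}{h}\sqrt{\frac bK}+\frac2{bK}\right).$$

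Since $b^3K\ge h^2$, this proves (5).

Equation (25) also covers walls that never attain their minimal width. Divide the wall into cells of length $b$ with independent profiles. Suppose that, for $0<d\le a$, each cell contains a point with $w\le h+d$ with probability at least $(d/a)^\alpha$, where $\alpha\ge0$. Choose $d=(a^\alpha b/K)^{1/(2+\alpha)}$, and use one such point from every cell that has one.

The interval containing a given $x$ then has mean length at most $3b(a/d)^\alpha=3Kd^2$. By the Jensen and Markov inequalities, its $\varepsilon_i$ has mean at most $198\,d/h+2q_m^2/K^2+240\,q_m^2d^2$. Arguing as for (8), we find for fixed $m$ and all large $K$ that

$$\left\langle\int_K^\infty\frac{dk}{\xi_m(k)}\right\rangle\le C\,\frac{q_m^2}h\left(\frac{a^\alpha b}K\right)^{1/(2+\alpha)},\tag{26}$$

where $C$ is an absolute constant and the brackets denote the disorder average. Steps with uniformly distributed heights, as used in numerical work [4], have $\alpha=1$. For one such wall, $\xi_m\gtrsim k^{4/3}/m^2$ for most $k$ and most realizations.

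It remains to prove (C), which shows that the exponent in (5) cannot be improved. From here on, constants may depend on the wall but not on $m$ or $\kappa$. Put $\sigma=1-|t_{11}|^2$ for $k>q_1$ and $\sigma=0$ otherwise. We may enlarge $L$ so that $L\ge h$. Then (B) with $b=L$, together with $\sigma\le1$, gives $\int_K^\infty\sigma\,dk\le CK^{-1/2}$ for all $K>0$.

For the lower bound take $s=\kappa$ large, $\delta=\kappa^{-1/2}$ and $m=\lfloor\epsilon\sqrt\kappa\rfloor$, with $0<\epsilon\le1$ to be fixed. Let $u\in V$ have $f_j(0)=\delta_{j1}$, and put

$$z=u-\phi_1,\qquad I=\int_0^Lu(x,h)\,dx,\qquad J^2=\int_0^Lu(x,h)^2dx.$$

Norms are again over $0<x<L$. By (19) and (12), $\|\nabla u\|\le C$ and $\|u_1-1\|\le C/\kappa$. Equation (19) also gives the first of the following bounds, and (22) on $[0,L]$ gives the second:

$$\|\nabla z\|^2\le-(\nabla z,\nabla\phi_1)\le|\phi_1'(h)|\,I+C\delta^2,\qquad J^2\le C\delta\|\nabla z\|^2.\tag{27}$$

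As $|I|\le J\sqrt L$, it follows that $J\le C\delta$. Integration in $y$ from the line $y=h$ also shows that the norm of $z$ in the layer $|y-h|<\delta$ is at most $C\delta\|\nabla z\|$.

Since the wall is not flat, $\Omega$ contains a rectangle crossing the line $y=h$. In it take the smooth test function $v=\chi(x)\chi_0((y-h)/\delta)$, with $\int\chi=\chi_0(0)=1$ and $\chi_0$ supported in $(-1,1)$. Equation (10) gives

$$\phi_1'(h)+O(\delta^2)=(\nabla\phi_1,\nabla v)=-(\nabla z,\nabla v)+2\kappa(z,v_x)=O\big(\delta^{-1/2}\|\nabla z\|\big).$$

Hence $\|\nabla z\|^2\ge c\delta$, and $I\ge c\delta$ by (27).

For $2\le j\le m$, insert $u_j=f_j+u_j'/2\kappa$ into (12) and integrate. Since $q_j\le C\epsilon\sqrt\kappa$,

$$2\kappa\tau_{j1}=-\int_0^Le^{-q_j^2(L-x)/2\kappa}\Big[\phi_j'(h)u(x,h)+\frac{q_j^2}{2\kappa}u_j'\Big]dx=-\phi_j'(h)\,[I+O(\epsilon\delta)].$$

Fix $\epsilon$ small enough. Then $|\tau_{j1}|\ge cj\kappa^{-3/2}$, and so

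$$\sum_{j=2}^m|\tau_{j1}(\kappa)|^2\ge c\kappa^{-3/2}.\tag{28}$$

For real $k\ge2q_m$, Eq. (15) shows that $\hat S$ differs in norm from the flux-normalized $S$ by $O(q_m^2/k^2)$. Flux conservation then gives

$$\sum_{j=2}^m|\tau_{j1}(-ik)|^2\le2\sigma(k)+Cq_m^4/k^4.$$

This also holds for $0<k<2q_m$, because $\tau$ is a contraction. The vector $s^2(s+\kappa)^{-2}(\tau_{j1}(s))_{2\le j\le m}$ is bounded and analytic. Its squared norm at $s=\kappa$ is therefore at most the Poisson average of its squared norm on the boundary. With (28) and $q_m^4\le C\kappa^2$, this yields

$$c\kappa^{-3/2}\le\frac1\kappa\int_0^\infty\min\{1,k/\kappa\}^4\,\sigma(k)\,dk+C\kappa^{-2}.\tag{29}$$

By the upper bound on $\sigma$, applied on dyadic intervals, the range $k<\mu\kappa$ contributes at most $C\mu^{7/2}\kappa^{-1/2}$ to the integral. For a small fixed $\mu$ we are left with $\int_{\mu\kappa}^\infty\sigma\,dk\ge c\kappa^{-1/2}$. This proves (C).

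In summary, the minimal width of a rough waveguide limits the total attenuation that its wall can produce over all wave numbers. Repulsion from the wall leaves only a fraction $O(K^{-1/2})$ of this limit available above $K$, for walls as in (B). At most energies, a wave in the lowest channel then stays in that channel over all lengths $L\ll h^3k^{3/2}/\sqrt b$. The power $3/2$ is the one known for open arrays [7,8]. Here it is established as a bound for closed guides of any length, with all multiple scattering included. This confirms the doubts of Ref. [5] about the standard statistical description.

Our transmission bounds are integrated over $k$, and their numerical constants are not optimized, except in (3). They do not construct individual Bloch eigenstates. The exponent is shown to be exact for each finite sample, whereas (8) and (26) bound the localization lengths only from below. Matching upper bounds for random walls remain open.

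---

[1] C. W. J. Beenakker, Rev. Mod. Phys. **69**, 731 (1997).

[2] J. A. Sánchez-Gil, V. Freilikher, I. Yurkevich, and A. A. Maradudin, Phys. Rev. Lett. **80**, 948 (1998).

[3] M. Leadbeater, V. I. Falko, and C. J. Lambert, Phys. Rev. Lett. **81**, 1274 (1998); cond-mat/9902161.

[4] J. Feilhauer and M. Moško, *Quantum and Boltzmann transport in the quasi-one-dimensional wire with rough edges*, arXiv:1011.6193.

[5] F. M. Izrailev, J. A. Méndez-Bermúdez, and G. A. Luna-Acosta, *Ballistic localization in quasi-1D waveguides with rough surfaces*, Phys. Rev. E **68**, 066201 (2003).

[6] R. Alonso, L. Borcea, and J. Garnier, *Wave propagation in waveguides with random boundaries*, arXiv:1111.1118.

[7] L. A. Vainshtein, Sov. Phys. JETP **17**, 709 (1963).

[8] E. Bogomolny and C. Schmit, Phys. Rev. Lett. **92**, 244102 (2004); E. Bogomolny, *Formation of superscar waves in plane polygonal billiards*, arXiv:1902.02334.

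[9] S. Löck, A. Bäcker, and R. Ketzmerick, *Coupling of bouncing-ball modes to the chaotic sea and their counting function*, arXiv:1110.6307.

[10] A. Hassell, Ann. of Math. **171**, 605 (2010), with an appendix by A. Hassell and L. Hillairet.

[11] Z. Li and M. Zworski, *Bouncing-ball modes in ergodic billiards*, arXiv:2609.36501.

[12] V. E. Zakharov and L. D. Faddeev, Funct. Anal. Appl. **5**, 280 (1971); P. Deift and R. Killip, Commun. Math. Phys. **203**, 341 (1999); A. Laptev, S. Naboko, and O. Safronov, Commun. Math. Phys. **253**, 611 (2005).

[13] R. M. Fano, J. Franklin Inst. **249**, 57 (1950); N. Han *et al.*, *Causality sum rules in conventional scattering matrices*, arXiv:2608.10427.

[14] J. B. Garnett, *Bounded Analytic Functions* (Academic Press, 1981), Chaps. II and III.

[15] R. Temam, *Infinite-Dimensional Dynamical Systems in Mechanics and Physics* (Springer, 1988), Chap. V.
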